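\documentclass[12pt, oneside]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\CX}{\mathrm{C}(X)}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\rc}{rc}

\begin{document}

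\title[Comparison radius and mean dimension: a direct proof]{Comparison radius and mean topological dimension: a direct proof for $\Int^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Int^d$ act freely and minimally on a compact Hausdorff space $X$. A short and self-contained proof is given of Niu's theorem that $\rc(\CX\rtimes\Int^d)\leq\frac12\mdim(X,T,\Int^d)$. It uses one Rokhlin tower, obtained by averaging the second differences of one function, and one generic matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T,\Int^d)$ be a topological dynamical system. Its mean dimension (\cite{Gromov}, \cite{LW}) counts the parameters per site that are needed to describe a long piece of an orbit. The comparison radius (\cite{Toms-RC}) of the crossed product is the gap in rank that is needed to compare two positive elements. After the results of \cite{EN-MD0} and \cite{Phillips-fmd} on $\Int$-actions, Niu proved in \cite{Niu-Zd} that
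\begin{equation}\label{main-ineq}
\rc(\CX\rtimes\Int^d)\leq\frac12\mdim(X,T,\Int^d)
\end{equation}
for all minimal free systems. The opposite inequality was obtained recently, in \cite{OAI} for $d=1$ and in \cite{EN-equal} for all $d$.

The existing proofs of \eqref{main-ineq} have three parts. The uniform Rokhlin property is derived from the Voronoi tilings of Gutman, Lindenstrauss, and Tsukamoto (\cite{GLT}). Cuntz comparison of open sets is derived either from two such tilings (\cite{Niu-Zd}) or, more quickly, from a matching argument of Naryshkin (\cite{Nar-poly}; see also \cite{Nar-URP}). These two properties are then fed into Theorem 4.8 of \cite{Niu-URP}, which rests on a tracial approximation of the crossed product by homogeneous C*-algebras and on Toms's comparison theorem for such algebras (\cite{Toms-smooth}). Another treatment of this last part, also by tracial approximation, is in \cite{ELNW}.

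In this note, \eqref{main-ineq} is proved without quoting any of these results (Theorem \ref{main}). The simplifications are the following.
\begin{enumerate}
\item The geometry of tilings is replaced by one inequality for the function $\max_n(\varphi(T^nx)-\norm{n}^2)$ and by Markov's inequality (Lemma \ref{Rokhlin}).
\item There is no tracial approximation, and no approximately central element. Positive elements are compressed to a cube, compared over $\CX$, and carried back by one explicit row matrix. What lies outside the tower is dominated by a single level, and is absorbed by the spare rank (Section \ref{sec-main}).
\item The comparison over $\CX$ involves only positive parts of linear functions on a polyhedron. For these, a generic constant matrix suffices, by a dimension count (Lemma \ref{generic}).
\end{enumerate}
Besides textbook material, the proof uses only the facts listed in Sections \ref{sec-Cuntz} and \ref{sec-semialg}.

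Several ideas are borrowed. The plan of comparing inside a tower, on the nerve of a cover, and treating the remainder separately is that of \cite{Niu-URP}; making the comparison before the tower is chosen is also the point of the orbit radius of comparison in \cite{ELNW}. Letting markers compete with continuously varying weights is the idea of Section 4 of \cite{GLT}, and the semiconvexity of a sup-convolution is classical. Lemma \ref{matching} is a version of Lemma 3.1 of \cite{Nar-poly}. Lemma \ref{Szego} is the usual Szeg\H{o}-type argument (\cite{Arveson}, \cite{Bedos}), the statement of Lemma \ref{generic} is a special case of Toms's theorem, and \eqref{split} is a variant of a cut-down estimate in \cite{Phillips-large}.

\section{Notation and Preliminaries}

\subsection{Topological dynamical systems}
Throughout, $X$ is a non-empty compact Hausdorff space, not necessarily metrizable, and $T$ is an action of $\Int^d$ on $X$, where $d\geq1$. The action is minimal if all orbits are dense, and free if $T^kx\neq x$ whenever $k\neq0$. For $k\in\Int^d$, write $\norm{k}$ for the Euclidean norm and $\abs{k}_\infty$ for the maximum norm. Put
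$$I_N=\{0,1,\dots,N-1\}^d.$$

\begin{defn}[see \cite{LW}]
The orbit capacity of a set $E\subseteq X$ is
$$\ocap(E)=\limsup_{L\to\infty}\frac1{L^d}\sup_{x\in X}\abs{\{i\in I_L: T^ix\in E\}}.$$
It is subadditive and invariant under $T$.

The order of a finite open cover is the largest number of its members that have a common point, minus one. Let $D(\mathcal U)$ be the least order of a finite open refinement of $\mathcal U$, and let $\mathcal U_N=\bigvee_{i\in I_N}T^{-i}\mathcal U$. The mean dimension is
$$\mdim(X,T,\Int^d)=\sup_{\mathcal U}\lim_{N\to\infty}\frac{D(\mathcal U_N)}{N^d},$$
the supremum being over all finite open covers of $X$.
\end{defn}

\subsection{Crossed product C*-algebras}
Write $A=\CX\rtimes\Int^d$, with canonical unitaries $u_k$ satisfying $u_kfu_k^*=f\circ T^k$. An element of $\Mat_q(A)$ has propagation at most $R$ if it is a sum $\sum_{\abs{k}_\infty\leq R}c_ku_k$ with $c_k\in\Mat_q(\CX)$. The elements of finite propagation form a dense *-subalgebra.

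Each $x\in X$ gives a representation $\pi_x$ of $A$ on $\ell^2(\Int^d)$, with $\pi_x(f)\xi_j=f(T^jx)\xi_j$ and $\pi_x(u_k)\xi_j=\xi_{j-k}$ on the standard basis. For $c\in\Mat_q(A)$, let $\Theta_N(c)(x)$ be the compression of $\pi_x(c)$ to $\ell^2(I_N)\otimes\Comp^q$. If $c=\sum c_ku_k$ has finite propagation, then
\begin{equation}\label{entries}
\Theta_N(c)=(c_{j-i}\circ T^i)_{i,j\in I_N}.
\end{equation}
Thus $\Theta_N:\Mat_q(A)\to\Mat_{qN^d}(\CX)$ is a unital positive linear contraction.

\subsection{Cuntz comparison}\label{sec-Cuntz}
For positive matrices $a,b$ over a C*-algebra, $a\precsim b$ means that $v_n^*bv_n\to a$ for some matrices $v_n$ of the appropriate size. The class of $a$ in the Cuntz semigroup is denoted by $[a]$, and $[a]+[b]=[a\oplus b]$. The following standard facts (see Section 2 of \cite{Rordam}) will be used freely.
\begin{itemize}
\item One has $[v^*av]\leq[a]=[a^2]$, and $0\leq a\leq b$ implies $a\precsim b$.
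\item One has $[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item If $(a-\eps)_+\precsim b$ for every $\eps>0$, then $a\precsim b$.
\item If $f,g\in\CX^+$ and $f$ vanishes wherever $g$ does, then $f\precsim g$. In $A$, one has $[f\circ T^k]=[f]$.
\end{itemize}
Here $c_+$ is the positive part of a self-adjoint element $c$. If $c\leq c'$, then $c_+^3=c_+cc_+\leq c_+c'_+c_+$, and so
\begin{equation}\label{monotone}
c\leq c'\quad\Longrightarrow\quad c_+\precsim c'_+.
\end{equation}
For scalar matrices, this says that $\rank c_+\leq\rank c'_+$.

\begin{defn}[\cite{Toms-RC}]\label{defn-rc}
A tracial state $\tau$ of $A$ is extended to $\Mat_q(A)$ as $\tau\otimes\Tr$, and $\mathrm d_\tau(a)=\lim_n\tau(a^{1/n})$. The comparison radius $\rc(A)$ is the infimum of the numbers $r>0$ with the following property: for all $q$ and all $a,b\in\Mat_q(A)^+$, the condition
\begin{equation}\label{gap}
\mathrm d_\tau(a)+r<\mathrm d_\tau(b)\quad\textrm{for every tracial state $\tau$ of $A$}
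\end{equation}
implies $a\precsim b$.
\end{defn}
Requiring \eqref{gap} for all quasitraces is a formally stronger hypothesis, so \eqref{main-ineq} covers that version of the definition as well.

\subsection{Semialgebraic sets}\label{sec-semialg}
A subset of $\Real^n$ is semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities, and a map is semialgebraic if its graph is. One needs two facts (Chapter 2 and Section 1 of Chapter 4 of \cite{vdD}).
\begin{itemize}
\item Images and preimages of semialgebraic sets under semialgebraic maps are semialgebraic, and so are compositions of such maps.
\item If $Z\subseteq Y\times\Real^n$ and $Y$ are semialgebraic, and all fibres of $Z$ over $Y$ have dimension at most $e$, then $Z$ and its projection to $\Real^n$ have dimension at most $\dim Y+e$.
\end{itemize}
The map $c\mapsto c_+$ on self-adjoint scalar matrices is semialgebraic, because $c_+$ is the unique solution of $z\geq0$, $z\geq c$, $z(z-c)=0$.

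\section{Sup-convolution, one tower, and its remainder}

In this section, $(X,T,\Int^d)$ is minimal and free. The first lemma is the uniform Rokhlin property. Its proof attaches to each orbit a convex function whose slope can change only by large jumps, but whose second differences are bounded on average. The jumps must then be rare.

\begin{lem}\label{Rokhlin}
For any $N\in\mathbb N$ and $\eta>0$, there is an open set $\Omega\subseteq X$ such that the sets $T^k\Omega$, $k\in I_N$, are mutually disjoint and
$$\ocap\Big(X\setminus\bigcup_{k\in I_N}T^k\Omega\Big)<\eta.$$
\end{lem}

\begin{proof}
Put $J=\{-N,\dots,N\}^d$ and $C=\sum_{k\in J}\norm{k}^2$, and fix $M>N^dC/\eta$. By freeness, there is a non-empty open set $U$ with $U\cap T^kU=\varnothing$ for $0<\abs{k}_\infty\leq M$. Pick a non-zero $\varphi\in\CX^+$ which vanishes outside $U$. By minimality and compactness, finitely many translates of $\{\varphi>0\}$ cover $X$. So, after multiplying $\varphi$ by a large constant, one has
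$$\Phi(x):=\max_{n\in\Int^d}\big(\varphi(T^nx)-\norm{n}^2\big)>0,\quad x\in X.$$
Only the finitely many $n$ with $\norm{n}^2<\max\varphi$ are relevant, so $\Phi$ is continuous. Let $\mathcal N(x)$ be the set of those $n$ at which the maximum is attained. If $n\in\mathcal N(x)$, then $T^nx\in U$, and testing the maximum that defines $\Phi(T^kx)$ at $n-k$ gives
\begin{equation}\label{semiconvex}
\Phi(T^kx)\geq\Phi(x)+2\langle n,k\rangle-\norm{k}^2,\quad k\in\Int^d.
\end{equation}
Define
$$S(x)=\sum_{k\in J}\big(\Phi(T^kx)-\Phi(x)+\norm{k}^2\big)\quad\textrm{and}\quad G=\{x\in X:S(x)<M\}.$$

Fix $x\in X$ and $n\in\mathcal N(x)$, and let
$$B(k)=\Phi(T^kx)-\Phi(x)-2\langle n,k\rangle+\norm{k}^2.$$
These numbers are non-negative by \eqref{semiconvex}, and $\sum_{k\in J}B(k)=S(x)$ since $J=-J$. In particular, $S\geq0$. Let $k\in I_N$ and $m\in\mathcal N(T^kx)$, and let $e$ be a standard basis vector or its negative. Then $k+e\in J$, and \eqref{semiconvex} at the point $T^kx$ gives
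$$S(x)\geq B(k+e)-B(k)\geq 2\langle m+k-n,e\rangle.$$
If $x\in G$, it follows that $\abs{m+k-n}_\infty<M$. As $T^nx$ and $T^{m+k}x$ both lie in $U$, this forces $m+k=n$. Thus, for $x\in G$, the set $\mathcal N(x)$ has just one element $\nu(x)$ (take $k=0$), and
\begin{equation}\label{equivariant}
\mathcal N(T^kx)=\{\nu(x)-k\},\quad x\in G,\ k\in I_N.
\end{equation}

A strict maximum among finitely many continuous functions persists nearby, so $\nu$ is locally constant on the open set $G$. Hence
$$\Omega=\{x\in G:\nu(x)\in N\Int^d\}$$
is open. By \eqref{equivariant}, a point of $T^k\Omega$ has a unique maximizer, which is congruent to $-k$ modulo $N$. So the sets $T^k\Omega$, $k\in I_N$, are disjoint. Suppose that $y\in T^kG$ for all $k\in I_N$, and choose $k\in I_N$ with $\nu(y)+k\in N\Int^d$. Then $\nu(T^{-k}y)=\nu(y)+k$ by \eqref{equivariant}, and so $y\in T^k\Omega$. Therefore the complement of the tower is contained in $\bigcup_{k\in I_N}T^k(X\setminus G)$.

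Finally, when $S$ is summed over a cube, the terms involving $\Phi$ cancel except near the boundary:
$$\sum_{i\in I_L}S(T^ix)=CL^d+O(L^{d-1}),\quad\textrm{uniformly in $x$}.$$
Since $S\geq0$, this gives $\ocap(X\setminus G)\leq C/M$. The complement of the tower then has orbit capacity at most $N^dC/M<\eta$.
\end{proof}

For a closed set $K$ and an open set $V$ in $X$, write $K\prec V$ if there are $f,g\in\CX^+$ such that $f>0$ on $K$, the closed support of $g$ lies in $V$, and $f\precsim g$ in $A$.

\begin{lem}[cf.~Lemma 3.1 of \cite{Nar-poly}]\label{matching}
Let $K$ be closed and $V$ be open. If there is a finite set $F\subseteq\Int^d$ with
$$\abs{\{k\in F-F:T^kx\in K\}}<\abs{\{k\in F:T^kx\in V\}},\quad x\in X,$$
then $K\prec V$.
\end{lem}

\begin{proof}
List $F=\{k_1,\dots,k_t\}$. Starting with $K_0=K$ and $V_0=V$, define closed sets $K_s$ and open sets $V_s$ by
$$K_s=K_{s-1}\setminus T^{-k_s}V_{s-1},\qquad V_s=V_{s-1}\setminus T^{k_s}K_{s-1},\qquad s=1,\dots,t.$$
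A point $y$ is removed from $V$ at step $s$ exactly when $T^{-k_s}y$ is removed from $K$ at step $s$.

Suppose that $x\in K_t$. Then $T^kx\notin V_t$ for all $k\in F$. So, for each $k\in F$ with $T^kx\in V$, the point $T^kx$ is removed from $V$ at some step $s(k)$, and $T^{k-k_{s(k)}}x$ is removed from $K$ at that step. No point is removed from $K$ twice, so $k-k_{s(k)}$ determines $s(k)$, and hence $k$. This injection contradicts the hypothesis. Thus $K_t=\varnothing$, and $K_t\prec V_t$.

Now assume that $f,g$ witness $K_s\prec V_s$. The compact set $E=T^{k_s}(K_{s-1}\cap f^{-1}(0))$ lies in $V_{s-1}\setminus V_s$. Pick $g'\in\CX^+$ which equals $1$ on $E$ and is supported in the open set $V_{s-1}\setminus\supp g$. Then $f+g'\circ T^{k_s}>0$ on $K_{s-1}$, and
$$[f+g'\circ T^{k_s}]\leq[g]+[g']=[g+g'].$$
So $K_{s-1}\prec V_{s-1}$, and the lemma follows by descending induction.
\end{proof}

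\begin{prop}\label{tower}
For any $N\in\mathbb N$, there is a continuous function $p:X\to[0,1]$ such that the functions $p\circ T^{-k}$, $k\in I_N$, are mutually orthogonal and
$$1-\sum_{k\in I_N}p^2\circ T^{-k}\precsim p\quad\textrm{in $A$}.$$
\end{prop}

\begin{proof}
Choose $\eta>0$ with $2^d\eta<(1-\eta)/N^d$. Let $\Omega$ be given by Lemma \ref{Rokhlin}, and let $K$ be the complement of the tower. Let $L$ be large and $x\in X$. Since $I_L-I_L$ lies in a translate of $I_{2L}$, it contains at most $\eta(2L)^d$ points $k$ with $T^kx\in K$. On the other hand, at least $(1-\eta)(L-N+1)^d$ points $i\in\{N-1,\dots,L-1\}^d$ satisfy $T^ix\notin K$, and each of them lies in $j+I_N$ for some $j\in I_L$ with $T^jx\in\Omega$. So there are at least $(1-\eta)(L-N+1)^d/N^d$ such $j$. For large $L$, Lemma \ref{matching} applies with $F=I_L$, and $K\prec\Omega$.

Let $f,g$ witness this. The compact set $Z=f^{-1}(0)$ is covered by the disjoint open sets $T^k\Omega$, $k\in I_N$, so each $\Omega\cap T^{-k}Z$ is compact. Take $p:X\to[0,1]$ continuous, zero outside $\Omega$, and equal to $1$ on these compact sets and on $\supp g$. Then $1-\sum_kp^2\circ T^{-k}$ vanishes on $Z$, so its class is at most $[f]\leq[g]\leq[p]$.
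\end{proof}

\section{Compressions, general position, and comparison over $\CX$}

In this section, the action is arbitrary. One first turns the gap between traces into a gap between ranks.

\begin{lem}\label{Szego}
Let $a,b\in\Mat_q(A)^+$ satisfy \eqref{gap}, and let $\eps>0$. There is $\delta>0$ such that, for all sufficiently large $N$,
$$\rank(\Theta_N(a)(x)-\eps)_++rN^d\leq\rank(\Theta_N(b)(x)-\delta)_+,\quad x\in X.$$
\end{lem}

\begin{proof}
Otherwise, for each $j\in\mathbb N$, the inequality with $\delta=1/j$ fails for some $N_j\geq j$ and $x_j\in X$. Put $\theta_j(c)=\Theta_{N_j}(c)(x_j)$, fix a free ultrafilter $\omega$, and define a state of $A$ by
$$\tau(c)=\lim_{j\to\omega}N_j^{-d}\Tr\theta_j(c).$$
The same formula gives its extension to $\Mat_q(A)$. If $c,c'$ have propagation at most $R$, then the matrices $\theta_j(cc')-\theta_j(c)\theta_j(c')$ are bounded in norm, and they vanish outside the $O(N_j^{d-1})$ rows within distance $R$ of the complement of $I_{N_j}$. By density,
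$$N_j^{-d}\Tr\abs{\theta_j(cc')-\theta_j(c)\theta_j(c')}\to0\quad\textrm{for all $c,c'$}.$$
Hence $\tau$ is a trace, and
$$\tau(f(c))=\lim_{j\to\omega}N_j^{-d}\Tr f(\theta_j(c))$$
for self-adjoint $c$ and polynomial $f$, and therefore for continuous $f$.

Let $f_\lambda$ be $0$ on $[0,\lambda/2]$, $1$ on $[\lambda,\infty)$, and linear in between. For $j\geq2/\lambda$, one has
$$\Tr f_\lambda(\theta_j(b))\leq\rank(\theta_j(b)-1/j)_+<\rank(\theta_j(a)-\eps)_++rN_j^d\leq\Tr f_\eps(\theta_j(a))+rN_j^d.$$
So $\tau(f_\lambda(b))\leq\tau(f_\eps(a))+r\leq\mathrm d_\tau(a)+r$. Letting $\lambda\to0$ contradicts \eqref{gap}.
\end{proof}

The factor $\frac12$ in \eqref{main-ineq} comes from the next lemma.

\begin{lem}\label{generic}
Let $Y$ be a compact polyhedron in a Euclidean space, and let $P:Y\to\Mat_s(\Comp)^+$ and $Q:Y\to\Mat_t(\Comp)^+$ be continuous and semialgebraic. If
$$\rank P(y)+\tfrac12\dim Y\leq\rank Q(y),\quad y\in Y,$$
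then $P\precsim Q$ over $\mathrm C(Y)$.
\end{lem}

\begin{proof}
Let $\eta>0$ and put $E=(\eta-P)_+$, so that $\dim_\Comp\ker E(y)\leq\rank P(y)$. Consider the semialgebraic set
$$Z=\{(y,\xi,v)\in Y\times\Comp^s\times\Mat_{t\times s}(\Comp):\ \norm{\xi}=1,\ E(y)\xi=0,\ Q(y)v\xi=0\}.$$
For fixed $y$, the vector $\xi$ runs over a sphere of real dimension at most $2\rank P(y)-1$. For fixed $y$ and $\xi$, the matrix $v$ runs over a subspace of real dimension $2st-2\rank Q(y)$. Each non-empty fibre of $Z$ over $Y$ thus has dimension at most $2st-\dim Y-1$, and so $\dim Z<2st$. Hence some $v\in\Mat_{t\times s}(\Comp)$ is not in the projection of $Z$.

For this $v$, the positive matrix $E(y)+v^*Q(y)v$ has no kernel, for any $y$. By compactness, $E+v^*Qv\geq\kappa$ for some $\kappa>0$. The element $z=(P-\eta)_+$ satisfies $zE=0$, so $\kappa z^2\leq zv^*Qvz$. Thus $(P-\eta)_+\precsim Q$ for every $\eta>0$.
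\end{proof}

\begin{prop}\label{cube}
Let $a,b\in\Mat_q(A)^+$ satisfy \eqref{gap}, let $0<\gamma<r-\frac12\mdim(X,T,\Int^d)$, and let $\eps>0$. There is $\delta>0$ such that, for all sufficiently large $N$ and all integers $0\leq\ell\leq\gamma N^d$,
$$(\Theta_N(a)-\eps)_+\oplus1_\ell\precsim(\Theta_N(b)-\delta)_+\quad\textrm{over $\CX$}.$$
\end{prop}

\begin{proof}
By Lemma \ref{Szego}, there is $\delta\in(0,\eps/3)$ such that, for large $N$,
\begin{equation}\label{rank-gap}
\rank(\Theta_N(a)(x)-\eps/3)_++rN^d\leq\rank(\Theta_N(b)(x)-3\delta)_+,\quad x\in X.
\end{equation}
If $c=\sum c_ku_k$ has finite propagation, then estimating \eqref{entries} one diagonal at a time gives
$$\norm{\Theta_N(c)(x)-\Theta_N(c)(x')}\leq\sum_k\max_{i\in I_N}\norm{c_k(T^ix)-c_k(T^ix')}.$$
Approximate $a$ and $b$ within $\delta/3$ by such elements. One obtains a finite open cover $\mathcal U$, independent of $N$, such that $\Theta_N(a)$ and $\Theta_N(b)$ vary by at most $\delta$ on each member of $\mathcal U_N$. For large $N$, the cover $\mathcal U_N$ has a refinement $\mathcal V$, by non-empty open sets, of order at most $2(r-\gamma)N^d$.

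Let $Y\subseteq\Real^{\mathcal V}$ be the nerve of $\mathcal V$, that is, the set of probability vectors $y$ for which the sets $V$ with $y_V>0$ have a common point. Then $\frac12\dim Y\leq(r-\gamma)N^d$. Pick $x_V\in V$ for each $V\in\mathcal V$, and define
$$\alpha(y)=\sum_Vy_V\Theta_N(a)(x_V),\qquad\beta(y)=\sum_Vy_V\Theta_N(b)(x_V).$$
Whenever $x$ lies in every $V$ with $y_V>0$, one has
\begin{equation}\label{close}
\norm{\alpha(y)-\Theta_N(a)(x)}\leq\delta<\eps/3\quad\textrm{and}\quad\norm{\beta(y)-\Theta_N(b)(x)}\leq\delta.
\end{equation}
Such an $x$ exists for each $y\in Y$. So, by \eqref{monotone} and \eqref{rank-gap}, the semialgebraic functions
$$P=(\alpha-2\eps/3)_+\oplus1_\ell\quad\textrm{and}\quad Q=(\beta-2\delta)_+$$
satisfy the hypothesis of Lemma \ref{generic}, and $P\precsim Q$.

A partition of unity subordinate to $\mathcal V$ is a continuous map $\rho:X\to Y$ such that \eqref{close} holds with $y=\rho(x)$. By \eqref{monotone} again,
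\[
(\Theta_N(a)-\eps)_+\oplus1_\ell\precsim P\circ\rho\precsim Q\circ\rho\precsim(\Theta_N(b)-\delta)_+.\qedhere
\]
\end{proof}

\section{Comparison radius and the mean topological dimension}\label{sec-main}

A tower that is slightly larger than the cube implements the compression $\Theta_N$ inside $A$.

\begin{lem}\label{row}
Let $c\in\Mat_q(A)$ be self-adjoint and let $\delta>0$. For all sufficiently large $R\in\mathbb N$, the following holds for every $N$. Let $p\in\CX^+$ have mutually orthogonal translates $p\circ T^{-k}$, $k\in I_{N+R}$, and let $w$ be the row of $q\times q$ blocks $(u_i^*p\,1_q)_{i\in I_N}$. Then $w^*w=p^2\,1_{qN^d}$ and
$$p^2(\Theta_N(c)-\delta)\leq w^*cw\leq p^2(\Theta_N(c)+\delta).$$
\end{lem}

\begin{proof}
By orthogonality, $pu_lp=p\,(p\circ T^l)u_l=0$ if $0<\abs{l}_\infty<N+R$. So, if $c'=\sum c_ku_k$ has propagation at most $R$, then the $(i,j)$ block of $w^*c'w$ is
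$$pu_ic'u_j^*p=\sum_k(c_k\circ T^i)\,pu_{i+k-j}p=p^2\,(c_{j-i}\circ T^i).$$
That is, $w^*c'w=p^2\Theta_N(c')$. The case $c'=1$ gives the formula for $w^*w$. For large $R$, there is a self-adjoint $c'$ of propagation at most $R$ with $\norm{c-c'}\leq\delta/2$, and then
$$w^*cw\leq w^*(c'+\delta/2)w=p^2(\Theta_N(c')+\delta/2)\leq p^2(\Theta_N(c)+\delta).$$
The lower bound follows in the same way.
\end{proof}

\begin{thm}[Niu, \cite{Niu-Zd}]\label{main}
If $T$ is a minimal free action of $\Int^d$ on a compact Hausdorff space $X$, then
$$\rc(\CX\rtimes\Int^d)\leq\frac12\mdim(X,T,\Int^d).$$
\end{thm}

\begin{proof}
One may assume that the mean dimension is finite. Let $r>\frac12\mdim(X,T,\Int^d)$, let $a,b\in\Mat_q(A)^+$ satisfy \eqref{gap}, and let $\eps>0$. It suffices to prove that $(a-4\eps)_+\precsim b$.

Take $\gamma$ and $\delta$ as in Proposition \ref{cube}. Take $R$ such that Lemma \ref{row} holds for both $(a,\eps)$ and $(b,\delta)$. Then take $N$ so large that Proposition \ref{cube} applies and
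$$\ell:=q\big((N+R)^d-N^d+1\big)\leq\gamma N^d.$$
Let $p$ be given by Proposition \ref{tower} for the cube $I_{N+R}$, and let $w$ be the row of Lemma \ref{row}. Then $ww^*=h1_q$, where $h=\sum_{i\in I_N}p^2\circ T^{-i}\leq1$. The function $1-h$ is the sum of the remainder of the tower and of $(N+R)^d-N^d$ translates of $p^2$. Hence
\begin{equation}\label{remainder}
q[1-h]\leq\ell[p^2].
\end{equation}

Since $2hah+2(1-h)a(1-h)-a=(2h-1)a(2h-1)\geq0$ and $h^2\leq1$, one has
\begin{equation}\label{split}
a-4\eps\leq2h(a-2\eps)h+2(1-h)a(1-h).
\end{equation}
The last term is at most $2\norm{a}(1-h)1_q$, and by Lemma \ref{row},
$$h(a-2\eps)h=w\,\big(w^*(a-2\eps)w\big)\,w^*\leq w\,p^2(\Theta_N(a)-\eps)_+\,w^*.$$
The function $p^2$ commutes with all matrices over $\CX$, so the subequivalence of Proposition \ref{cube} may be multiplied by it. Therefore
\begin{align*}
[(a-4\eps)_+]&\leq[p^2(\Theta_N(a)-\eps)_+]+q[1-h]&&\textrm{(by \eqref{split} and \eqref{monotone})}\\
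&\leq[p^2(\Theta_N(a)-\eps)_+]+\ell[p^2]&&\textrm{(by \eqref{remainder})}\\
&\leq[p^2(\Theta_N(b)-\delta)_+]&&\textrm{(by Proposition \ref{cube})}\\
&\leq[w^*bw]&&\textrm{(by Lemma \ref{row} and \eqref{monotone})}\\
&\leq[b].&&\qedhere
\end{align*}
\end{proof}

\begin{rem}
Minimality and freeness were used only to choose $U$ and $\varphi$ in Lemma \ref{Rokhlin}. The marker property is enough for this: for each $M$, there is an open set $U$ whose translates cover $X$, with $U\cap T^kU=\varnothing$ for $0<\abs{k}_\infty\leq M$. Indeed, take a finite partition of unity $(\rho_n)$ with $\rho_n$ supported in $T^{-n}U$, and let $\varphi$ be a large multiple of $\sum_n\rho_n\circ T^{-n}$. So, with $\rc$ as in Definition \ref{defn-rc}, Theorem \ref{main} holds for every $\Int^d$-action with the marker property, whether or not the crossed product is simple.
\end{rem}

\end{document}
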